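# The greedy server on the real line with arbitrary service times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers arrive on the real line as a space–time Poisson process, and a single server always travels to the nearest one. Foss, Rolla and Sidoravicius proved that the server escapes logarithmically when the service time $T$ has an exponential moment. We determine the long-time behavior for every law of $T$. The server escapes if and only if $\mathbb ET<\infty$, and we then find its position up to a convergent term. When $\mathbb ET=\infty$, an explicit integral test decides whether it oscillates between $-\infty$ and $+\infty$ or converges to a point.

## 1. Introduction

We study the following queueing system on $\mathbb R$. At time zero a server stands at the origin, and customers wait at the points of a Poisson process of unit intensity. Further customers arrive according to a Poisson process of intensity $\lambda>0$ on $\mathbb R\times\mathbb R_+$. Whenever it is free, the server selects the nearest waiting customer and moves there at speed $v\in(0,\infty]$, without reconsidering its choice on the way. It then serves that customer, who leaves. The service times are i.i.d., independent of the arrivals, and distributed as a variable $T\in[0,\infty)$ with $\mathbb P(T>0)>0$. We write $\mathcal S_t$ for the position of the server at time $t$.

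Greedy servers go back to Coffman and Gilbert [2]; see [9] for a survey. Foss, Rolla and Sidoravicius [5] proved that $\mathcal S_t/\log t\to\pm1/(\lambda\,\mathbb ET)$, provided that $\mathbb Ee^{\alpha T}<\infty$ for some $\alpha>0$. We know of no later work that weakens this assumption. Their method was used by Rolla and Sidoravicius [10] to prove stability on the circle, again for light-tailed service times.

More is known about the Markovian analogue on $\mathbb Z$. Kurkova and Menshikov [7] showed that the server escapes when the service rate exceeds the arrival rate at a site, and gets stuck under the opposite inequality. Cruise and Wade [3] proved recurrence in the critical case. We show that the same three behaviors occur on $\mathbb R$, where they are selected by the tail of $T$ alone. Let
$$m(t)=\mathbb E[T\wedge t],\qquad I=\int_1^\infty\frac{\log t}{t\,m(t)^2}\,dt .$$

**Theorem 1.** *For every $\lambda>0$ and $v\in(0,\infty]$, the following hold almost surely.*

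*(i) If $\mathbb ET<\infty$, there is a uniformly distributed sign $\sigma$ such that*
$$\sigma\mathcal S_t-\frac1\lambda\int_1^t\frac{ds}{s\,m(s)}$$
*converges to a finite limit. In particular, $\mathcal S_t/\log t\to\sigma/(\lambda\,\mathbb ET)$.*

*(ii) If $\mathbb ET=\infty$ and $I=\infty$, then $\limsup\mathcal S_t=+\infty$ and $\liminf\mathcal S_t=-\infty$, and the server returns to every open interval at arbitrarily large times.*

*(iii) If $I<\infty$, which forces $\mathbb ET=\infty$, then $\mathcal S_t$ converges to a finite limit.*

*Remark 1.* In case (i), $\sigma\mathcal S_t-\log t/(\lambda\,\mathbb ET)$ has a finite limit if $\mathbb E[T\log^+T]<\infty$, and tends to $+\infty$ otherwise. Indeed, $\mathbb ET-m(s)=\mathbb E(T-s)^+$, and $\int_1^\infty\mathbb E(T-s)^+\,ds/s$ is finite exactly under this moment condition. The convergence is new even for constant service times.

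*Remark 2.* If $\mathbb P(T>x)\sim x^{-1}(\log x)^\beta$, the server escapes for $\beta<-1$, oscillates for $-1\le\beta\le0$, and converges for $\beta>0$. If $\mathbb P(T>x)\sim x^{-1}(\log\log x)^\gamma$, it converges exactly when $\gamma>1/2$.

*Remark 3.* We do not treat the circle, or the variant in which the server may change its target while traveling.

The theorem has a simple heuristic explanation. At time $t$, the customers ahead of the server have density about $\lambda t$, and services are completed at rate about $1/m(t)$. A server that never turned would thus cover a distance $\int dt/(\lambda t\,m(t))$. To make it turn typically takes a service comparable in length to the whole elapsed time. Such services occur at rate $\mathbb P(T>t)\,dt/m(t)=d\log m(t)$, so there are finitely many exactly when $\mathbb ET<\infty$. Otherwise the direction is redrawn about once each time $m$ doubles, and the position resembles a series with random signs. The integral $I$ is comparable to the sum of the squares of its terms.

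We take three things from [5]: the description of the system by the unexplored part of space–time, the use of one long step to start a run, and the observation that a single stray customer does no harm. We replace the growing blocks of [5] by a Lyapunov function. This gives an estimate for any deterministic sequence of service times, in terms of a single sum of squares. For infinite mean, we pass to a process that forgets its distant past, by an absolutely continuous change of measure, and extract independent signs by the splitting technique of [1, 8]. Loss of memory over widely separated time scales also underlies [3].

Section 2 describes the process seen from the server, states the main estimate as Proposition 1, and deduces part (i). Section 3 proves that estimate. Section 4 deduces parts (ii) and (iii) from a regeneration property, Proposition 2, which is proved in Section 5.

## 2. The process viewed from the server

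After rescaling space and renaming the speed, we may assume that $\lambda=1$ and that the initial customers have some intensity $t_0>0$. We start the clock at time $t_0$. The letters $c,C$ denote positive constants that depend only on $v$ and may change from line to line.

Let $S_0=0$. Let $S_n$ and $T_n$ be the position and service time of the $n$th customer served, and put
$$z_n=|S_n-S_{n-1}|,\qquad t_n=t_0+T_1+\dots+T_n,\qquad \tau_n=t_n+\frac{z_1+\dots+z_n}{v}.$$
The $n$th service ends at time $\tau_n$. For $\tau_{n-1}\le t<\tau_n$, the point $\mathcal S_t$ lies between $S_{n-1}$ and $S_n$. Probabilities concerning the walk $(S_n)$ are understood conditionally on all the service times, and $\mathcal F_n=\sigma(S_1,\dots,S_n)$.

To find the $n$th customer, the server *scans* the interval $J_n=[S_{n-1}-z_n,S_{n-1}+z_n]$. The *age* $a_n(x)$ is the time elapsed at $\tau_n$ since $x$ was last scanned:
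$$a_0\equiv t_0,\qquad a_n=T_n+\frac{z_n}{v}+a_{n-1}\mathbf 1_{\mathbb R\setminus J_n}.\tag{1}$$
The following is the representation of [5, Sections 2 and 4].

**Lemma 1.** *Given $\mathcal F_n$, the customers waiting at time $\tau_n$ form a Poisson process of intensity $a_n$, independent of later arrivals. Hence $S_{n+1}$ has conditional density*
$$p_n(x)=a_n(x)\exp\Big(-\int_{|y-S_n|\le|x-S_n|}a_n(y)\,dy\Big).\tag{2}$$

*Proof.* Conditioning a Poisson process on its point nearest to $S_n$ empties the rest of $J_{n+1}$ and leaves the law outside $J_{n+1}$ unchanged. That point is removed, and the arrivals up to time $\tau_{n+1}$ add $T_{n+1}+z_{n+1}/v$ to the intensity. The claim follows by induction. ∎

By (2), the area $E_{n+1}=\int_{J_{n+1}}a_n$ is a standard exponential variable independent of $\mathcal F_n$. Given $\mathcal F_n$ and $z_{n+1}=z$, the two directions have probabilities proportional to $a_n(S_n\pm z)$.

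A *profile* centered at $S$ is a bounded function $a\ge0$ that is nonincreasing on $(-\infty,S]$, nondecreasing on $[S,\infty)$, and positive far from $S$. Rule (1) takes a profile centered at $S_{n-1}$ to a profile centered at $S_n$. So (1) and (2) define a walk starting from any profile.

*Locking to one direction.* Fix $n<n'\le\infty$, a profile $a_n$ centered at $S_n$, and a number $h_n>0$ such that $a_n\ge h_n$ on $(S_n,\infty)$. For $k>n$, put
$$h_k=h_n+T_{n+1}+\dots+T_k,\qquad \varepsilon_k=1\wedge\frac{1+T_k}{h_{k-1}}.$$
The *frontier* $R_k$ is the right endpoint of $J_{n+1}\cup\dots\cup J_k$. Let $A_k=a_k(R_k+)$ be the age just beyond it. Step $k$ is a *record* if $S_k=R_k$. Step $n+1$ is a *trigger* if
$$S_{n+1}>S_n\quad\text{and}\quad\frac1{2A_{n+1}}\le z_{n+1}\le\frac1{h_n}.$$

Put $L=S_n-z_{n+1}$. The walk is *locked to the right on $(n,n']$*, an event we denote by $\mathcal L$, if step $n+1$ is a trigger and:

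- no two consecutive steps in $(n,n']$ both fail to be records;
- $J_k\subset(L,\infty)$ for $n+1<k\le n'$;
- step $n'$ is a record, if $n'<\infty$.

On $\mathcal L$, a step of length $y$ that is not a record goes left from the frontier and advances the frontier by $y$. The next step has length $2y$ plus its own advance. Therefore, on $\mathcal L$,
$$z_{n+1}+\dots+z_k\le3(R_k-S_n),\qquad 0\le R_k-S_k\le2(R_k-R_{k-1}).\tag{3}$$

We will compare the frontier with a deterministic sum. Define
$$X_k=R_k-S_n-\sum_{j=n}^{k-1}\frac1{h_j},\qquad \omega=\sup_{x>S_n}a_n(x)-h_n,$$
$$H=\sum_{n\le j<n'}\frac1{h_j^2},\qquad \Delta=\sqrt H+\omega H+\sum_{n\le i<j<n'}\frac1{h_ih_j^2}.$$

**Proposition 1.** *Suppose that $K=\sum_{n<k\le n'}\varepsilon_k^2$ is finite. Condition on step $n+1$, and suppose that it is a trigger. Then:*

*(a) $\mathbb P(\mathcal L)\ge e^{-C(1+K)}$;*

*(b) if $n'<\infty$, then $\mathbb E[\,|X_{n'}|;\mathcal L\,]\le C(1+K)\Delta$;*

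*(c) if $n'=\infty$ and $\Delta<\infty$, then $X_k$ converges a.s. on $\mathcal L$.*

We prove this in Section 3. First we use it to settle the case of finite mean.

*Proof of Theorem 1(i).* Let $\mu=\mathbb ET$ and $\psi(t)=\mathbb E[(1\wedge T/t)^2]$. Since $\sum_{j\ge1}1\wedge(x/j)^2\le2x$, we have $\sum_j\psi(\alpha j)<\infty$ for every $\alpha>0$. Consequently, almost surely,
$$t_j\sim\mu j,\qquad \sum_j T_j^2/j^2<\infty,\qquad \sum_j\psi(t_j)<\infty.\tag{4}$$

If $T_n>0$, we may take $h_n=T_n$ and $n'=\infty$ above. Let $K_n$ be the resulting value of $K$, which is finite by (4). If $T_n=0$, set $K_n=\infty$. The sequence $(K_n)$ is stationary and ergodic, so there is a constant $K_*$ such that a.s. $K_n\le K_*$ for infinitely many $n$.

Fix the service times, and take such an $n$. With conditional probability at least $(e^{-1}-e^{-2})/2$ given $\mathcal F_n$, we have $1\le E_{n+1}\le2$ and the server moves to an endpoint of $J_{n+1}$ at which $a_n$ is largest. Suppose it is the right endpoint. Then
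$$2z_{n+1}T_n\le E_{n+1}\le2z_{n+1}A_{n+1},$$
so the step is a trigger. Apply Proposition 1(a) or its mirror image. The event that the walk is locked forever from some index, in some direction, then has conditional probability given $\mathcal F_n$ bounded below along infinitely many $n$. By Lévy's zero–one law, this event is almost sure.

Suppose the walk is locked to the right on $(n,\infty)$. Since $h_j\sim\mu j$, we have $\Delta<\infty$, so $X_k$ converges. Also $h_j-t_j$ is constant. Together with (3), this shows that $S_k-\sum_{j<k}1/t_j$ converges and that $\tau_k=t_k+O(\log k)$.

Let $f(s)=1/(s\,m(s))$. Concavity of $m$ gives $|f'(s)|\le2f(s)/s$ a.e., so
$$\int_{t_j}^{t_{j+1}}f=T_{j+1}f(t_j)+O(T_{j+1}^2/t_j^2).$$
The errors are summable by (4), and $T_{j+1}\le t_j$ for large $j$. The variables $1/t_j-(T_{j+1}\wedge t_j)f(t_j)$ are martingale differences in the filtration of the service times. Their conditional variances are $O(\psi(t_j))$, so their sum converges. Hence $S_k-\int_1^{t_k}f$ converges.

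For $t\in[\tau_{k-1},\tau_k)$, we have $t/t_k\to1$ and $\mathcal S_t-S_k\to0$. This proves the convergence in (i). The sign is uniform by symmetry. ∎

## 3. Cycle argument

Here we prove Proposition 1. A *cycle* starts at a record $k<n'$, the first one at $k=n+1$. Let $k^+$ be the next record. The cycle *succeeds* if $k^+\le(k+2)\wedge n'$ and $J_{k+1},\dots,J_{k^+}\subset(L,\infty)$. In that case the next cycle starts at $k^+$. Thus $\mathcal L$ is the event that all cycles succeed.

Consider a record $k$ reached through successful cycles, and put $\delta_k=R_k-L$. The region scanned since index $n$ is $[L,R_k]$. Ages in this region are at most $\tau_k-\tau_n$, while $a_k=a_n+\tau_k-\tau_n$ beyond it. Hence
$$a_k\le A_k\ \text{ on }[L,R_k],\qquad a_k\ge A_k\ge h_k\ \text{ on }(R_k,\infty),\qquad A_k\delta_k\ge1.\tag{5}$$
The last inequality comes from the trigger, because $A_k$ and $\delta_k$ are nondecreasing. In fact $A_{k^+}\ge A_k+\tau_{k^+}-\tau_k$.

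We measure the attraction of the region behind the server by
$$W_k=\int_0^{\delta_k}a_k(R_k-y)\,e^{-A_ky/12}\,dy+e^{-A_k\delta_k/12}.$$
By (5), $W_k\le13$. Let $B_{j+1}$ be the integral of $a_j$ over $J_{j+1}\cap(-\infty,R_j]$. Let $q_k$ be the conditional probability of success given $\mathcal F_k$, and let $\widehat{\mathbb E}_k$ denote expectation given $\mathcal F_k$ and success. Set $\varepsilon_j=0$ for $j>n'$.

**Lemma 2.** *There are absolute constants $c_0,\gamma>0$ such that $q_k\ge c_0$ and*
$$1-q_k\le C(W_k^2+\varepsilon_{k+1}^2)\quad\text{if }k+2\le n',\tag{6}$$
$$\widehat{\mathbb E}_k\sum_{j=k+1}^{k^+}B_j\le C(W_k+\varepsilon_{k+1}),\tag{7}$$
$$\widehat{\mathbb E}_kW_{k^+}^2\le(1-\gamma)W_k^2+C(\varepsilon_{k+1}^2+\varepsilon_{k+2}^2).\tag{8}$$

*Proof.* Write $R,A,\delta$ for $R_k,A_k,\delta_k$. On success, put $\rho=R_{k^+}-R$ and $\Theta=\tau_{k^+}-\tau_k$.

Let $F$ be the event that $1/2<E_{k+1}<1$ and step $k+1$ goes right. If $E_{k+1}<1$, then $z_{k+1}<1/A\le\delta$. By (5), the step then goes right with probability at least $1/2$. So $F$ has probability at least $c_0=(e^{-1/2}-e^{-1})/2$. On $F$ the cycle succeeds in one step, and $E_{k+1}\le2\rho A_{k+1}$. This gives $q_k\ge c_0$ and, for some absolute $\gamma>0$,
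$$\widehat{\mathbb E}_k\,e^{-A_{k^+}\rho/6}\le1-c_0(1-e^{-1/24})=1-2\gamma.\tag{9}$$

Next we prove (6), (7) and
$$\widehat{\mathbb E}_k(\Theta/A_{k^+})^2\le C(\varepsilon_{k+1}^2+\varepsilon_{k+2}^2).\tag{10}$$
All three are immediate if $\varepsilon_{k+1}=1$, since $B_j\le E_j$ and $\Theta\le A_{k^+}$. So assume $\varepsilon_{k+1}<1$. Then both $T_{k+1}/A$ and $A^{-2}$ are at most $\varepsilon_{k+1}$.

Realize the next two steps by a Poisson process of waiting customers with intensity $a_k$, together with fresh arrivals. Let $R+g$ be the first waiting customer to the right of $R$, and put $\xi=Ag$. By (5), $\mathbb P(\xi>x)\le e^{-x}$. Call a customer *stray* if it is of one of two kinds:

- it is waiting in $[R-(3g\wedge\delta),R)$ at time $\tau_k$;
- it arrives in $[R-3g,R+g]$ within time $T_{k+1}+g/v$ after $\tau_k$.

Given $g$, the number of stray customers is Poisson with mean
$$\Lambda=\int_0^{3g\wedge\delta}a_k(R-y)\,dy+4g\Big(T_{k+1}+\frac gv\Big)\le Ce^{\xi/4}(W_k+\varepsilon_{k+1}).$$
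The second term of $W_k$ also gives $\mathbf 1\{3g\ge\delta\}\le e^{\xi/4}W_k$.

The first step has length at most $g$. If it goes to $R-y$, the second has length at most $g+y$. So all scans up to the next record or step $k+2$ lie in $[R-3g,R+g]$.

Suppose that $3g<\delta$ and there is at most one stray customer. Then the server reaches $R+g$ either at once or directly after serving that customer, and the cycle succeeds if $k+2\le n'$. In that case,
$$1-q_k\le\mathbb E\big[\mathbf 1\{3g\ge\delta\}+\Lambda^2\big]\le C(W_k^2+\varepsilon_{k+1}^2),$$
because $\mathbb Ee^{\xi/2}\le2$. This is (6).

On success, (1) shows that the sum in (7) is at most $\Lambda$. Also, the distance traveled is at most $3g$, so
$$\Theta/A_{k^+}\le\varepsilon_{k+1}+\varepsilon_{k+2}+3\xi\varepsilon_{k+1}/v.$$
Since $q_k\ge c_0$, we obtain (7) and (10).

Finally, on success all of $[R,R_{k^+}]$ has been scanned during the cycle. Thus $a_{k^+}\le\Theta+a_k\mathbf 1_{[L,R)}$ on $[L,R_{k^+}]$. As $A_{k^+}\ge A$, it follows that
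$$W_{k^+}\le12\,\Theta/A_{k^+}+e^{-A_{k^+}\rho/12}\,W_k.$$
Now (8) follows from (9), (10) and the inequality $(x+y)^2\le(1+\gamma^{-1})x^2+(1+\gamma)y^2$. ∎

*Proof of Proposition 1.* Let $\widehat{\mathbb P}$ be the law under which each cycle in turn is conditioned to succeed. Below, sums and products over $k$ run over the starting indices of the cycles. We have $\mathbb P(\,\cdot\,\cap\mathcal L)=\widehat{\mathbb E}[\,\cdot\,\prod_kq_k]\le\widehat{\mathbb P}(\cdot)$. For $n'=\infty$, this follows by a monotone limit over the number of cycles. Summing (8) gives
$$\widehat{\mathbb E}\sum_kW_k^2\le C(1+K).\tag{11}$$

By (6) and $q_k\ge c_0$, we have $q_k\ge\exp(-C(W_k^2+\varepsilon_{k+1}^2))$ for every cycle, except possibly one starting at $n'-1$. For that cycle we use $q_k\ge c_0$. Jensen's inequality and (11) now prove (a).

For $j>n$, let $\theta_j=(z_{n+1}+\dots+z_j)/v$. Beyond $R_j$, the function $a_j$ lies between $h_j$ and $h_j+\omega+\theta_j$. Its integral over $(R_j,R_{j+1})$ is $E_{j+1}-B_{j+1}$. Hence
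$$0\le Y_j:=\frac{E_{j+1}}{h_j}-(R_{j+1}-R_j)\le\frac{B_{j+1}}{h_j}+\frac{E_{j+1}(\omega+\theta_j)}{h_j^2}.$$

By (7), (11) and the Cauchy–Schwarz inequality,
$$\mathbb E\Big[\sum_{n<j<n'}\frac{B_{j+1}}{h_j};\mathcal L\Big]\le C\,\widehat{\mathbb E}\sum_k\frac{W_k+\varepsilon_{k+1}}{h_k}\le C\sqrt{(1+K)H}.$$
By (3) and $Y_i\ge0$, on $\mathcal L$ we have
$$\theta_j\le C\Big(\frac1{h_n}+\sum_{n<i<j}\frac{E_{i+1}}{h_i}\Big).$$
The right side is independent of $E_{j+1}$. Altogether, $\mathbb E[\sum_{n<j<n'}Y_j;\mathcal L]\le C(1+K)\Delta$.

It remains to write
$$X_k=X_{n+1}+\sum_{n<j<k}\frac{E_{j+1}-1}{h_j}-\sum_{n<j<k}Y_j.$$
Here $|X_{n+1}|\le1/h_n\le\sqrt H$, and the middle term is a martingale with $L^2$ norm at most $\sqrt H$. This proves (b) and (c). ∎

## 4. Service times with infinite mean

From now on $\mathbb ET=\infty$. Then $t_j/j\to\infty$ a.s., and $m$ is continuous, concave, strictly increasing and unbounded. Write
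$$\kappa(r)=\min\{j\ge0:t_j\ge r\},\qquad \chi_j=1\wedge(T_{j+1}/t_j).$$

We use a standard renewal bound (see [4]): the expected number of indices $j$ with $t_j$ in an interval of length $y$ is at most
$$2y/m(y).\tag{12}$$
It follows from Wald's identity for the variables $T_j\wedge y$. It also holds for the indices from a stopping time onward, conditionally on the past.

*The range of the server.* The next bound holds however often the server turns.

**Lemma 3.** *Almost surely $\tau_j\sim t_j$, the jumps of $\mathcal S_t$ tend to zero, and for all large $r$ and all $r'\ge r$,*
$$\operatorname{diam}\{S_j:\kappa(r)\le j\le\kappa(r')\}\le25\,\frac{\log r'}{m(r)}.\tag{13}$$

*Proof.* By (1), the function $u_n=\tau_n-a_n\ge0$ has integral $E_1+\dots+E_n$. This is at most $2n$ for large $n$. For $k<n$, we have $u_n\ge t_k$ on the interval $J_{k+1}\cup\dots\cup J_n$. Thus, for large $n$,
$$\operatorname{diam}\{S_k,\dots,S_n\}\le2n/t_k.\tag{14}$$
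In particular, the diameter tends to zero when $t_k=t_{n-1}$. So $z_n$ and the jumps of $\mathcal S_t$ tend to zero, and $\tau_n=t_n+o(n)\sim t_n$.

Given $T_1,\dots,T_j$, the variable $\chi_j\in[0,1]$ has mean $m(t_j)/t_j$. Therefore
$$\exp\sum_{j<n}\Big(\frac{m(t_j)}{2t_j}-\chi_j\Big)$$
is a positive supermartingale, and is a.s. bounded. Since $\chi_j\le1\wedge\log_2(t_{j+1}/t_j)$, we obtain $\sum_{j<\kappa(r)}m(t_j)/t_j\le3\log r$ for large $r$.

Apply (14) between $\kappa(2^ir)$ and $\kappa(2^{i+1}r)$, for each $i\ge0$ with $2^ir\le r'$. Note that $\kappa(x)$ counts the indices with $t_j<x$. The diameter in (13) is then at most
$$\sum_i\frac{2\kappa(2^{i+1}r)}{2^ir}\le\sum_{j<\kappa(2r')}\frac8{t_j\vee r}\le\frac8{m(r)}\sum_{j<\kappa(2r')}\frac{m(t_j)}{t_j}.$$
The last inequality holds because $m(t)$ increases and $m(t)/t$ is nonincreasing. This proves (13). ∎

*Grouping scales.* Let $b=10^6$. For $k\ge0$, define
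$$m(r_k)=b^k,\qquad s_k=\log r_k,\qquad d_k=s_kb^{-k}.$$
Then $r_k\ge b^k$ and $d_k\le b\,d_{k+1}$. The part of $I$ coming from $[r_k,r_{k+1}]$ is comparable to $(s_{k+1}^2-s_k^2)b^{-2k}$. Summation by parts shows that $I<\infty$ if and only if $\sum d_k^2<\infty$. By (13), for large $k$,
$$\operatorname{diam}\{S_j:\kappa(r_k)\le j\le\kappa(r_{k+1})\}\le25\,b\,d_{k+1}.\tag{15}$$

Call $k$ *long* if $s_{k+1}\ge30s_k$. If $k$ is not long, then $d_{k+1}\le(30/b)d_k$. Suppose only finitely many scales are long. Then $\sum d_k<\infty$, so $I<\infty$, and $S_n$ converges by (15). Theorem 1 holds in this case, and we assume from now on that infinitely many scales are long.

Choose a long $k_1\ge1$ with $r_{k_1-1}>t_0$. Let $k_{i+1}$ be the first long scale that is at least $k_i+2$. Put
$$l_i=(k_i+2)\wedge(k_{i+1}-1),\qquad D_i=d_{l_i}.$$
If $k_{i+1}\ge k_i+3$, then
$$d_k\le(30/b)^{k-k_i-2}D_i\qquad\text{for }k_i+2\le k\le k_{i+1}.\tag{16}$$
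Using also $d_k\le b\,d_{k+1}$, we get in all cases
$$\sum_{k=k_i}^{k_{i+1}}d_k\le C(D_i+D_{i+1}).\tag{17}$$
Hence $I<\infty$ if and only if $\sum D_i^2<\infty$.

Call the $n$th service *big* if $T_n\ge t_{n-1}$. Let $n_i$ be the first index $n\ge\kappa(r_{k_i-1})$ of a big service, and set
$$n_i'=\kappa(r_{k_i}^8),\qquad n_i''=n_{i+1}\wedge\kappa(r_{k_i+3}),\qquad e_i=t_{n_i}^{-1/2}+t_{n_i}\sum_{j\ge n_i}t_j^{-2}.$$
Let $G_i$ be the event that
$$n_i\le\kappa(r_{k_i})\quad\text{and}\quad\sum_{\kappa(r_{k_i-1})\le j<\kappa(r_{k_i+3})}\chi_j^2\le100\,b^4.$$

**Lemma 4.** *(a) Each $n_i$ is a.s. finite. Given the service times up to index $\kappa(r_{k_i-1})$, the event $G_i$ has probability at least $3/4$.*

*(b) Almost surely, $\sum_ie_i<\infty$.*

*(c) Almost surely, for all large $i$ such that $G_i$ occurs, writing $r=r_{k_i}$,*
$$t_{n_i}\le r^2,\qquad r^8\le t_{n_i'}\le r^9,\qquad t_{n_i''}\ge r^{30},\qquad \sum_{n_i'\le j<n_i''}\frac1{t_j}\ge\frac{D_i}2.$$

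*Proof.* (a) Since $m(t+x)\le m(t)+x\,\mathbb P(T\ge t)$, we have $\mathbb E[m(t+T);T<t]\le m(t)$. So $m(t_j)$, sent to zero at the next big service, is a supermartingale. Starting from index $n$, the probability that no big service occurs up to index $\kappa(y)$ is therefore at most $m(t_n)/m(y)$. In particular $n_i<\infty$.

If the service with index $\kappa(r_{k_i-1})$ is not big, then $t_{\kappa(r_{k_i-1})}<2r_{k_i-1}$. The first condition in $G_i$ thus fails with probability at most $2/b$.

For the second condition, recall that $\psi(x)=2x^{-2}\int_0^xy\,\mathbb P(T>y)\,dy$ is nonincreasing. By (12), the conditional mean of the sum of $\chi_j^2$ over $\kappa(r)\le j<\kappa(r')$ is at most
$$\sum_{x=2^pr<r',\ p\ge0}\frac{2x}{m(r)}\,\psi(x)\le\frac{8\,m(r')}{m(r)}.$$
In our case this equals $8b^4$, and Markov's inequality completes the proof of (a).

(b) We have $t_{n_i}\ge b^{k_i-1}$. Applying (12) on dyadic intervals shows that the second term of $e_i$ has mean at most $4/m(r_{k_i-1})=4b^{1-k_i}$.

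(c) Let $x\in\{r,r^8\}$. Since $k_i$ is long, $m(rx/2)\le b\,m(x)$. Therefore
$$\mathbb P(t_{\kappa(x)}>rx)\le\frac{2x}{m(x)}\,\mathbb P(T>rx/2)\le\frac{4\,m(rx/2)}{r\,m(x)}\le\frac{4b}r.$$
This is summable in $i$, which gives the bounds on $t_{n_i}$ and $t_{n_i'}$.

Put $y=r_{l_i}\ge r^{30}$. By definition $n_i''\ge\kappa(y)$, so $t_{n_i''}\ge r^{30}$. The process
$$M_n=\prod_{n_i'\le j<n}\frac{1+(T_{j+1}\wedge y)/t_j}{1+m(y)/t_j}$$
is a positive martingale of mean one. Except with the summable probability $y^{-1/5}$, it never exceeds $y^{1/5}$. At $n=\kappa(y)$, the product of the numerators is at least $y/t_{n_i'}\ge y^{7/10}$. Hence
$$m(y)\sum_{n_i'\le j<\kappa(y)}\frac1{t_j}\ge\frac12\log y,$$
which gives the last claim. ∎

*Forgetting the past.* Fix a sequence of service times with the almost sure properties above. Call $i$ *usable* if $G_i$ occurs and $i\ge i_0$, where $i_0$ is large and depends on the sequence. For usable $i$ we have $n_i<n_i'<n_i''\le n_{i+1}$. Define the nondecreasing map
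$$\phi_t(a)=\begin{cases}t,&|a-t|\le t^{1/3},\\ a\wedge2t,&\text{otherwise.}\end{cases}$$

The *rounded walk* follows (1) and (2), with one change. At each index $j\in\{n_i,n_i',n_i''\}$ with $i$ usable, the profile $a_j$ is replaced by $\phi_{t_j}\circ a_j$ before the next step. Let $\widetilde{\mathbb P}$ be the law of this walk, and let $Z_j=a_j(S_j+\cdot)$ be its centered profile, after any rounding. For usable $i$, let $\mathcal K_i(Z,\cdot)$ be the law of the steps in $(n_i,n_i'']$ given $Z_{n_i}=Z$.

**Proposition 2.** *If $i_0$ is large enough, the following hold.*

*(a) The law $\mathbb P$ of the original walk is absolutely continuous with respect to $\widetilde{\mathbb P}$.*

*(b) There is a constant $c_*\in(0,1)$, depending only on $v$, such that for each usable $i$ there is a decomposition into probability kernels*
$$\mathcal K_i=\tfrac12c_*\,\mathcal K_i^++\tfrac12c_*\,\mathcal K_i^-+(1-c_*)\,\mathcal K_i^0$$
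*with these properties. Reflection of space exchanges $\mathcal K_i^+$ and $\mathcal K_i^-$ and preserves $\mathcal K_i^0$. Under $\mathcal K_i^+(Z,\cdot)$, the law of $Z_{n_i''}$ does not depend on $Z$, and*
$$|S_{n_i''}-S_{n_i}-\ell_i|\le Ce_i,$$
*where $\ell_i\ge D_i/2$ depends only on the service times.*

The proof is in Section 5. We now finish the proof of the theorem.

*Proof of Theorem 1(ii) and (iii).* Let $\beta_i$ be i.i.d. Bernoulli variables of mean $c_*$, independent of the service times. Let $\mathcal R=\{i_1<i_2<\cdots\}$ be the set of $i$ such that $G_i$ occurs and $\beta_i=1$. We first show that, almost surely, $\mathcal R$ is infinite and
$$I<\infty\ \Longrightarrow\ \sum_p\Big(\sum_{i=i_p}^{i_{p+1}}D_i\Big)^2<\infty,\qquad\qquad I=\infty\ \Longrightarrow\ \sum_{i:\ i,\,i+1\in\mathcal R}D_i^2=\infty.\tag{18}$$

Let $\mathcal G_i$ be generated by $\beta_1,\dots,\beta_{i-1}$ and the service times up to index $\kappa(r_{k_i-1})$. The event $\{i,i+1\in\mathcal R\}$ belongs to $\mathcal G_{i+3}$. By Lemma 4(a), its probability given $\mathcal G_i$ is at least $c_*^2/2$. So $\mathcal R$ misses the interval $(i,j)$ with probability at most $Ce^{-c(j-i)}$. The first series in (18) therefore has mean at most
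$$C\sum_{i\le j}D_iD_je^{-c(j-i)}\le C\sum_iD_i^2.$$
For the second series, choose a residue class modulo $3$ on which $\sum1\wedge D_i^2$ diverges, and apply the conditional Borel–Cantelli lemma for bounded variables.

Now fix the service times. Construct the rounded walk using the coins $\beta_i$ and independent fair signs $\sigma_i$. For usable $i$, use the kernel $\mathcal K_i^{\sigma_i}$ if $\beta_i=1$, and $\mathcal K_i^0$ otherwise. Condition on the coins, and discard the finitely many elements of $\mathcal R$ below $i_0$. Put
$$V_p=\sigma_{i_p}\ell_{i_p}+S_{n_{i_{p+1}}}-S_{n''_{i_p}}.$$

By Proposition 2(b), the pair $(\sigma_{i_p},Z_{n''_{i_p}})$ is independent of everything up to index $n_{i_p}$, and its law is invariant under reflection. The later evolution depends only on this profile and commutes with reflection. Hence the $V_p$ are independent and symmetric. Moreover,
$$|S_{n_{i_{p+1}}}-S_{n_{i_p}}-V_p|\le Ce_{i_p},\tag{19}$$
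and these errors are summable.

Given the values $|V_p|$, the series $\sum V_p$ has independent fair signs. So it converges a.s. if $\sum V_p^2<\infty$. Otherwise its partial sums are a.s. unbounded above and below, by the Paley–Zygmund inequality and the zero–one law.

Let $\Omega_0$ be the set of paths satisfying (15) for all large $k$. We have $\mathbb P(\Omega_0)=1$. By Proposition 2(a), it suffices to prove the required conclusion $\widetilde{\mathbb P}$-a.s. on $\Omega_0$.

Suppose $I<\infty$. On $\Omega_0$, (15) and (17) give, for large $p$,
$$\operatorname{diam}\{S_j:n_{i_p}\le j\le n_{i_{p+1}}\}\le C\sum_{i=i_p}^{i_{p+1}}D_i.$$
By (18), these diameters are square summable. Then (19) gives $\sum V_p^2<\infty$, so $S_{n_{i_p}}$ converges. The diameters tend to zero, so $S_n$ and $\mathcal S_t$ converge too. This proves (iii).

Suppose $I=\infty$, and consider a large $i=i_p$ with $i_{p+1}=i+1$. If $n_i''=n_{i+1}$, then $|V_p|=\ell_i\ge D_i/2$. Otherwise
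$$n_i''=\kappa(r_{k_i+3})<n_{i+1}\le\kappa(r_{k_{i+1}}),$$
so $k_{i+1}>k_i+3$. On $\Omega_0$, (15) and (16) then give
$$|S_{n_{i+1}}-S_{n_i''}|\le25\,b\sum_{k=k_i+4}^{k_{i+1}}d_k\le50\,b\,(30/b)^2D_i\le D_i/4.$$
In both cases $|V_p|\ge D_i/4$. By (18), $\sum V_p^2=\infty$, and (19) shows that $S_{n_{i_p}}$ is unbounded above and below. The server spends a positive time at each of these positions. Finally, the jumps of $\mathcal S_t$ tend to zero by Lemma 3, so it returns to every open interval. This proves (ii). ∎

## 5. Regeneration argument

It remains to prove Proposition 2. The service times stay fixed, and we take $i_0$ so large that $t_j\ge j$ for all $j\ge n_{i_0}$.

*Proof of part (a).* We use the criterion of Kabanov, Liptser and Shiryaev [6]; see also [11, Chapter VII, §6]. Let two laws $\mathbb P,\widetilde{\mathbb P}$ on sequences have conditional densities $p_n,\tilde p_n$ given the past, with $\tilde p_n>0$ wherever $p_n>0$. The criterion states that $\mathbb P\ll\widetilde{\mathbb P}$ if
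$$\sum_n\int\big(\sqrt{p_n}-\sqrt{\tilde p_n}\,\big)^2<\infty\qquad\mathbb P\text{-a.s.}\tag{20}$$

Along a given path, let $a_n$ be the true profile and $\tilde a_n$ the rounded one. Rule (1) erases any difference between them on $J_n$ and preserves it elsewhere. Rounding at index $j$ can change a value only to $t_j$ or $2t_j$. By induction,
$$\tilde a_n(x)\ne a_n(x)\ \Longrightarrow\ \tilde a_n(x)\ge t_n.\tag{21}$$
In particular, the positivity condition holds.

By Lemma 4(c), the value of $t_j$ is at least cubed over any two consecutive gaps between rounding indices. So the sum of $t_j^{1/3}$ over the rounding indices $j\le n$ is at most $Ct_n^{1/3}$. Even before rounding at $n$, we therefore have $\sup\tilde a_n\le\tau_n+Ct_n^{1/3}$.

On a $\mathbb P$-typical path $\tau_n\sim t_n$, so the cap at $2t_j$ acts only finitely often. It follows that $\sup|\tilde a_n-a_n|=O(t_n^{1/3})$. With (21), this gives
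$$|\tilde a_n-a_n|\le\eta_na_n\quad\text{for large }n,\qquad \eta_n=O(t_n^{-2/3})=O(n^{-2/3}).$$

When $\eta_n\le1/2$, formula (2) yields
$$\big|\sqrt{\tilde p_n/p_n}\,(S_{n+1})-1\big|\le C\eta_n(1+E_{n+1})\,e^{E_{n+1}/4}.$$
Since $E_{n+1}$ is standard exponential, the $n$th term of (20) is at most $C\eta_n^2$. These terms are summable. ∎

*Proof of part (b).* Fix a usable $i$, drop it from the notation $n,n',n''$, and put $r=r_{k_i}$. The $n$th service is big, so after rounding
$$t_n/2\le T_n\le a_n\le2t_n.$$
We apply Proposition 1 twice:

- on $(n,n']$, with $h_n=T_n$ and $\omega\le2t_n$;
- on $(n',n'']$, with $h_{n'}=t_{n'}$ and, as we shall check, $\omega=0$.

There is no rounding in the interior of either interval. In both applications $h_j\ge t_j/2$, so $\varepsilon_{j+1}\le2\chi_j+2/t_j$. By the definition of $G_i$, this gives $K\le C$. Since $t_j\ge j$, we have $\sum_{j\ge l}t_j^{-2}\le C/t_l$ for $l\ge n$. Hence $\Delta\le Ce_i$ in both applications.

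Call a locked stretch *accurate* if $|X|\le C_1e_i$ at its last index. By Proposition 1(a), (b) and Markov's inequality, we can choose the constant $C_1$ so that, given any trigger, the stretch is locked and accurate with probability at least $c$. By (3) and $t_j\ge j$, the travel time in an accurate stretch ending at index $j$ is at most $C\log t_j$.

*The first stretch.* A step to the right of length in $[1/(2T_n),1/T_n]$ is a trigger. By (2), its density is at least $e^{-8}T_n$. So, with probability at least $c$, the walk is locked to the right on $(n,n']$ and accurate.

On this event, every $x>S_{n'}$ has remained unscanned since index $n$. Before rounding at $n'$, Lemma 4(c) gives
$$|a_{n'}(x)-t_{n'}|\le t_n+C\log t_{n'}\le t_{n'}^{1/3},$$
since $t_n\le r^2$, $t_{n'}\ge r^8$ and $i_0$ is large. After rounding, $a_{n'}$ is exactly $t_{n'}$ to the right of $S_{n'}$, and at most $2t_{n'}$ everywhere. In particular $\omega=0$ for the second stretch.

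*The second stretch.* A step to the right of length $z\in[1/(2t_{n'}),1/t_{n'}]$ is a trigger. Its density is at least $e^{-3}t_{n'}$, whatever the past. After this step, the profile on $[L,\infty)$, where $L=S_{n'}-z$, depends only on $z$ when seen from $S_{n'}$. A locked path scans only this half-line. By (1) and (2), the joint density of its remaining steps therefore depends on the past only through $z$.

It follows that the law of the steps in $(n',n'']$ dominates a fixed measure. This measure has mass at least $c$, is carried by locked accurate paths, and does not depend on anything before index $n'$.

For such a path, the profile at index $n''$ on $[L,S_{n''}]$ is determined by the steps in $(n',n'']$. Outside this interval, before rounding,
$$|a_{n''}(x)-t_{n''}|\le t_{n'}+C\log t_{n''}\le t_{n''}^{1/3},$$
since $t_{n'}\le r^9$ and $t_{n''}\ge r^{30}$. All these values are rounded to $t_{n''}$. Thus $Z_{n''}$ is a function of the steps in $(n',n'']$ alone.

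*The decomposition.* Define $\mathcal K_i^+$ as follows. Sample the first stretch conditioned to be locked to the right and accurate. Then sample the second stretch independently from the normalized fixed measure. We have shown that $\mathcal K_i\ge c\,\mathcal K_i^+$, and that the law of $Z_{n''}$ under $\mathcal K_i^+$ does not depend on $Z_n$. The displacement is within $2C_1e_i$ of
$$\ell_i=\sum_{n\le j<n'}\frac1{t_j-t_{n-1}}+\sum_{n'\le j<n''}\frac1{t_j},$$
and $\ell_i\ge D_i/2$ by Lemma 4(c).

Let $\mathcal K_i^-$ be the mirror image of $\mathcal K_i^+$. The two kernels are carried by paths whose first steps have opposite signs. Hence $\mathcal K_i\ge\frac12c_*(\mathcal K_i^++\mathcal K_i^-)$ for a constant $c_*\in(0,1)$. Both sides are invariant under reflection, and so is their normalized difference $\mathcal K_i^0$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

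## References

[1] K. B. Athreya and P. Ney. A new approach to the limit theory of recurrent Markov chains. *Trans. Amer. Math. Soc.* 245 (1978), 493–501.

[2] E. G. Coffman and E. N. Gilbert. Polling and greedy servers on a line. *Queueing Systems* 2 (1987), 115–145.

[3] J. R. Cruise and A. R. Wade. The critical greedy server on the integers is recurrent. *Ann. Appl. Probab.* 29 (2019), 1233–1261.

[4] K. B. Erickson. The strong law of large numbers when the mean is undefined. *Trans. Amer. Math. Soc.* 185 (1973), 371–381.

[5] S. Foss, L. T. Rolla and V. Sidoravicius. Greedy walk on the real line. *Ann. Probab.* 43 (2015), 1399–1418.

[6] Yu. M. Kabanov, R. Sh. Liptser and A. N. Shiryaev. On the question of absolute continuity and singularity of probability measures. *Math. USSR-Sb.* 33 (1977), 203–221.

[7] I. A. Kurkova and M. V. Menshikov. Greedy algorithm, $\mathbb Z^1$ case. *Markov Process. Related Fields* 3 (1997), 243–259.

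[8] E. Nummelin. A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43 (1978), 309–318.

[9] L. Rojas-Nandayapa, S. Foss and D. P. Kroese. Stability and performance of greedy server systems: a review and open problems. *Queueing Systems* 68 (2011), 221–227.

[10] L. T. Rolla and V. Sidoravicius. Stability of the greedy algorithm on the circle. *Comm. Pure Appl. Math.* 70 (2017), 1961–1986.

[11] A. N. Shiryaev. *Probability*, 2nd ed. Springer, New York, 1996.
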